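\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\topsep}{\topsep}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }
   {\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Pseudocohomology of $G_2$-manifolds\\[3mm]
from one K\"ahler identity}
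\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $d_c$ be the twisted differential of a parallel form on a compact
Riemannian manifold $M$. We give a short proof of Verbitsky's theorem that
the de Rham algebra of $M$ is weakly equivalent to the pseudocohomology
$H^*_c(M)$ of $d_c$, and that on a $G_2$-manifold $H^i_c(M)\cong H^i(M)$ for
$i\neq3,4$. The $G_2$-part follows from the identity
$[d_c,d_c^*]=(p-3)d^*d+(p-4)dd^*$ on $p$-forms, which is checked on symbols.
We also compute $H^3_c(M)$ and $H^4_c(M)$ in terms of the operator $*d$.
The original description of these two spaces needs a correction:
in each of them it omits two copies of $C^\infty(M)/\R$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Parallel forms and rational homotopy}

Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} proved that a compact
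K\"ahler manifold is formal, by comparing its de Rham algebra with the kernel
and the cohomology of the operator $d^c$. Verbitsky \cite{V} observed that
such an operator exists whenever the holonomy group fixes a differential
form. Given a parallel form $\omega$ on a Riemannian manifold $M$, put
\begin{equation}\label{dc}
 d_c\eta=\sum_j(\iota_j\omega)\wedge\nabla_j\eta ,
\end{equation}
where $\iota_j$ and $\nabla_j$ are the contraction and the Levi-Civita
derivative along the vectors of a local orthonormal frame. This is the
{\bf twisted differential}. Its square need not vanish, and the substitute
for its cohomology is the {\bf pseudocohomology}
\[
 H^*_c(M)=\frac{\ker d_c}{\ker d_c\cap\im d_c}.
\]
Throughout, $\Lambda^*(M)$ denotes the smooth real forms, $\HH^*(M)$ the
harmonic forms, and a compact manifold is connected and has no boundary.
The first half of the main result of \cite{V} is the following.

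\begin{theorem}\label{A}
Let $M$ be a compact Riemannian manifold with a parallel form. Then
$\ker d_c$ and $H^*_c(M)$ are DG-algebras with differential $d$, and both
natural maps
\[
 (\Lambda^*(M),d)\longleftarrow(\ker d_c,d)\longrightarrow(H^*_c(M),d)
\]
are quasi-isomorphisms. If $M$ is K\"ahler and $\omega$ is the K\"ahler form,
then $H^*_c(M)$ is the cohomology algebra of $M$, with $d=0$.
\end{theorem}

\begin{pf} See Subsections \ref{ssDG} and \ref{ssSymbol}. \end{pf}

\subsection{Pseudoharmonic forms on $G_2$-manifolds}

The second half is the computation of $H^*_c(M)$ when $\omega$ is the
parallel 3-form of a $G_2$-manifold. The forms in
$\HH^*_c(M)=\ker d_c\cap\ker d_c^*$ are called {\bf pseudoharmonic}.
They include the harmonic forms, and $\HH^i_c(M)_{>0}$ denotes the orthogonal
complement of $\HH^i(M)$ in $\HH^i_c(M)$. As usual, $\Lambda^3_{27}(M)$
consists of the 3-forms $\alpha$ with $\omega\wedge\alpha=0$ and
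$\langle\omega,\alpha\rangle=0$, and $\Lambda^4_{27}(M)=*\Lambda^3_{27}(M)$.
Let $\FF$ be the space of smooth functions with zero integral. For $f\in\FF$
put
\[
 u_f=*d(f\omega),\qquad v_f=*d*d(f\omega).
\]
We say that a space of forms is {\bf generated} by a subset if it is the
$C^\infty$-closure of the linear span of that subset.

\begin{theorem}\label{B}
Let $(M,\omega)$ be a compact $G_2$-manifold.
\begin{description}
\item[(i)] The natural map $\HH^*_c(M)\to H^*_c(M)$ is an isomorphism of
complexes, and $\HH^i_c(M)=\HH^i(M)$ for $i\neq3,4$. Each of the operators
$d$ and $*$ maps $\HH^3_c(M)_{>0}$ bijectively onto $\HH^4_c(M)_{>0}$.
\item[(ii)] There is an orthogonal decomposition
\[
 \HH^3_c(M)_{>0}=P_{27}\oplus U\oplus V ,
\]
where $P_{27}$ is the space of all coexact forms in $\Lambda^3_{27}(M)$, and
$U$, $V$ are the images of the injective maps $f\mapsto u_f$,
$f\mapsto v_f$ on $\FF$.
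\item[(iii)] The space $P_{27}$ is generated by the solutions
$\eta\in\Lambda^3_{27}(M)$ of
\begin{equation}\label{eigen}
 d\eta=\mu*\eta,\qquad \mu\in\R\setminus\{0\}.
\end{equation}
The space $U\oplus V$ is generated by the forms $v_f+\mu u_f$ with
$\Delta f=\mu^2f$, $\mu\neq0$, which also solve \eqref{eigen}.
\end{description}
\end{theorem}

\begin{pf} See Section \ref{sComp}. \end{pf}

Applying $*$ gives the description in degree 4. In particular, $*P_{27}$ is
generated by the solutions of $d*\zeta=\mu\zeta$ in $\Lambda^4_{27}(M)$.
Complex values of $\mu$ add nothing, because $*d$ is symmetric on 3-forms.

Theorem \ref{B} differs from \cite[Theorem 4.2]{V} in one respect. It is
asserted there that $\HH^3_c(M)_{>0}$ lies in $\Lambda^3_{27}(M)$ and equals
what we call $P_{27}$, and similarly in degree 4. {\bf That assertion is
false on every compact $G_2$-manifold}, since the summands $U$ and $V$ are
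missing. Remark \ref{cex1} gives a counterexample which can be checked by
hand. Parts (ii) and (iii) above are the corrected statement.

Theorems \ref{A} and \ref{B} give at once the following corollary; see
\cite[Corollary 1.7]{V} and \cite{CKT}.

\begin{corollary}\label{almost}
The de Rham algebra of a compact $G_2$-manifold is weakly equivalent to
$(H^*_c(M),d)$, whose differential vanishes outside degree 3. The spaces
$H^3_c(M)$ and $H^4_c(M)$ are infinite-dimensional.
\end{corollary}

The criterion that a $G_2$-manifold with $\HH^*_c(M)_{>0}=0$ is formal
\cite[Theorem 1.5]{V} follows as well, but its hypothesis is never
satisfied. Formality itself can fail, by an example of
Mart\'\i n-Merch\'an \cite{MM}.

\subsection{A K\"ahler identity, and the earlier proofs}

The proof of Theorem \ref{B} rests on one formula. On $p$-forms of any
$G_2$-manifold,
\begin{equation}\label{main}
 d_cd_c^*-d_c^*d_c=(p-3)\,d^*d+(p-4)\,dd^* .
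\end{equation}
The right hand side is a non-zero multiple of the Laplacian on coexact
$p$-forms for $p\neq3$, and on exact $p$-forms for $p\neq4$. Hence a form of
either kind which is $d_c$-closed is also $d_c$-exact. This singles out the
degrees 3 and 4, and it supplies explicit $d_c$-primitives, although $d_c$ is
not elliptic.

The argument of \cite{V} treats the degrees one at a time, splitting forms
into $G_2$-irreducible components. Chan, Karigiannis and Tsang \cite{CKT}
noticed a gap in its comparison of $\HH^*_c$ with $H^*_c$. They gave a
complete computation of $H^*_c(M)$ for $G_2$-manifolds, and proved Corollary
\ref{almost}. Theirs is the closest earlier work. Their proof determines the
components of $d$ and $d_c$ between all the irreducible summands, derives
second order relations among these components, and then also goes degree by
degree. Formula \eqref{main} replaces all of this. Apart from standard Hodge
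theory, we need only the normal form of $\omega$ along a unit vector.
Fiorenza, Kawai, L\^e and Schwachh\"ofer \cite{FKLS} obtained a model with a
single non-zero differential in another way, using the Cheeger--Gromoll
theorem; that argument does not compute $H^*_c(M)$.

Several of our ingredients are not new. Proposition \ref{comm} is from
\cite{V}. The proof of Theorem \ref{A} is the usual homotopy argument with the
Green operator; close versions appear in \cite{KLS}, for forms of even
degree, and in \cite{FKLS}. Lemma \ref{symb} adapts the classical remark that
a derivation commuting with $d$ is determined by its action on functions
\cite{FN}. Symbols were used to study K\"ahler-type identities for special
holonomy in \cite{LL}. Splittings of eigenforms related to
Theorem \ref{B} (ii), (iii) are studied in \cite{LS} for nearly
$G_2$-manifolds, and in \cite{ACCL}. We know of no earlier appearance of
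\eqref{main}, or of the correction above. No result of these papers is used
in the proofs below.

\section{Hodge theory in the presence of a parallel form}

\subsection{Commutation relations}

We write $\{A,B\}=AB-(-1)^{\tilde A\tilde B}BA$ for the supercommutator of
operators of parities $\tilde A,\tilde B$. For a form $\sigma$, let
$L_\sigma\eta=\sigma\wedge\eta$, and let $\Lambda_\sigma$ be the pointwise
adjoint of $L_\sigma$. In a local orthonormal coframe $e^j$, with
$\eps_j=L_{e^j}$, one has $d=\sum\eps_j\nabla_j$ and
$d^*=-\sum\iota_j\nabla_j$.

On a compact manifold, $(\cdot,\cdot)$ is the $L^2$-product, $\Pi$ the
harmonic projection, and $G$ the Green operator of $\Delta=dd^*+d^*d$. By
the Hodge theorem, $\Lambda^*(M)=\ker\Delta\oplus\im\Delta$ and
$\Id=\Pi+\Delta G$, and the expansion of a smooth form in eigenforms of
$\Delta$ converges in the $C^\infty$-topology. A differential operator
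commuting with $\Delta$ commutes with $\Pi$, with $G$, and with the
projections to the eigenspaces.

\begin{definition}
Let $\omega$ be a parallel $k$-form. Its {\bf structure operator} is the
derivation $C=\sum_j L_{\iota_j\omega}\,\iota_j$ of degree $k-2$.
\end{definition}

The operator \eqref{dc} is a derivation of degree $k-1$. The first formula
below shows that it is the operator $\{d,C\}$ of \cite{V}, up to a sign which
is $+$ for odd $k$ and affects none of our statements.

\begin{proposition}\label{comm}
One has $d_c=\{C,d\}=-\{d^*,L_\omega\}$. The operators $d_c$, $d_c^*$
supercommute with $d$ and $d^*$, and $d_c$, $d_c^*$, $L_\omega$,
$\Lambda_\omega$ commute with $\Delta$. If $M$ is compact, then
$d_c\Pi=\Pi d_c=0$ and $d_c^*\Pi=\Pi d_c^*=0$.
\end{proposition}

\begin{pf}
The Leibniz rule gives
$\{C,\eps_j\}=L_{\iota_j\omega}=\{\iota_j,L_\omega\}$. As $C$ and $L_\omega$
commute with $\nabla$, both formulas for $d_c$ follow. Since $d^2=0$, any
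supercommutator with $d$ supercommutes with $d$, and likewise for $d^*$.
So $d_c$ supercommutes with $d$ and $d^*$, and commutes with $\Delta$. From
$\{d,L_\omega\}=0$ and the Jacobi identity we get
$[\Delta,L_\omega]=\{d,\{d^*,L_\omega\}\}=-\{d,d_c\}=0$. If $M$ is compact and
$\eta$ is harmonic, then $d_c\eta=\pm dC\eta$ is harmonic and exact, hence
zero. Thus $\Pi d_c=d_c\Pi=0$. The remaining statements are the adjoints of
these.
\end{pf}

\subsection{The DG-algebras $\ker d_c$ and $H^*_c(M)$}\label{ssDG}

\begin{pf}[Proof of Theorem \ref{A}, general case]
Put $K=\ker d_c$ and $I=K\cap\im d_c$. Since $d_c$ is a derivation, $K$ is a
subalgebra, and $x\wedge d_cz=\pm d_c(x\wedge z)$ for homogeneous $x\in K$.
So $I$ is an ideal of $K$. The operators $d$ and $h=d^*G$ supercommute with
$d_c$, hence preserve $K$ and $I$, and
\begin{equation}\label{homot}
 \Id-\Pi=dh+hd .
\end{equation}
By Proposition \ref{comm}, $\HH^*(M)\subset K$ and $\Pi(I)=0$. Therefore
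\eqref{homot} retracts both $K$ and $\Lambda^*(M)$ onto $\HH^*(M)$, and shows
that $I$ is acyclic. So $K\to\Lambda^*(M)$ and $K\to K/I$ are
quasi-isomorphisms.
\end{pf}

\begin{remark}
Formula \eqref{homot} also contains the $dd_c$-lemma of \cite{V}: if
$\eta=d_c\xi$ is $d$-closed, then $\eta=dh\eta=\pm dd_c(h\xi)$.
\end{remark}

\subsection{Second order operators commuting with $d$}\label{ssSymbol}

Each of $d$, $d^*$, $d_c$, $d_c^*$ has the form $A=\sum A(e^j)\nabla_j$, where
the {\bf symbol} $\xi\mapsto A(\xi)$ is a parallel tensor. Identifying vectors
with covectors, these symbols are, respectively,
\begin{equation}\label{symbols}
 L_\xi,\qquad -\iota_\xi,\qquad L_{\iota_\xi\omega},\qquad
 -\Lambda_{\iota_\xi\omega}.
\end{equation}
A product of two such operators is $AB=\sum A(e^i)B(e^j)\nabla^2_{ij}$, with
no lower order terms, and its symbol is $A(\xi)B(\xi)$. The next lemma
disposes of curvature terms in identities between such products.

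\begin{lemma}\label{symb}
Let $T=\sum T_{ij}\nabla^2_{ij}$ be an operator on forms, with tensorial
coefficients $T_{ij}$ preserving the degree. Suppose that its symbol
$\sum\xi_i\xi_jT_{ij}$ vanishes for all $\xi$, and that $Td=dT$. Then $T=0$.
\end{lemma}

\begin{pf}
As $T_{ij}=-T_{ji}$, we have
$T=\frac12\sum T_{ij}(\nabla^2_{ij}-\nabla^2_{ji})$. This is a curvature
term, so $T$ is $C^\infty$-linear and kills functions. If $T$ kills all
$(p-1)$-forms, then it kills all exact $p$-forms. These span every fibre of
$\Lambda^pT^*M$, so $T$ kills all $p$-forms.
\end{pf}

\begin{pf}[Proof of Theorem \ref{A}, K\"ahler case]
Here $\iota_\xi\omega$ is a 1-form of length $|\xi|$. Thus
$d_cd_c^*+d_c^*d_c$ and $\Delta$ have the same symbol $-|\xi|^2$. Both commute
with $d$, so they are equal. For $\eta\in\ker d_c$ this gives
$\eta-\Pi\eta=d_cd_c^*G\eta$. Hence every class in $H^*_c(M)$ has a harmonic
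representative, and $d=0$ on $H^*_c(M)$. By the general case, $H^*_c(M)$ is
the cohomology algebra of $M$.
\end{pf}

\section{The commutator $[d_c,d_c^*]$ on a $G_2$-manifold}

\subsection{Linear algebra of the 3-form}

\begin{definition}
A {\bf $G_2$-manifold} is an oriented Riemannian 7-manifold with a parallel
3-form which at each point, in some oriented orthonormal coframe, equals
\begin{equation}\label{normal}
 \omega=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
The holonomy is allowed to be a proper subgroup of $G_2$.
\end{definition}

The stabilizer $G_2\subset SO(7)$ of \eqref{normal} is transitive on the unit
sphere (see \cite{Br}). So any given unit covector can be taken as $e^1$.
In dimension 7 one has $**=\Id$, and $d^*=(-1)^p*d*$ on $p$-forms.

\begin{claim}\label{lin}
Let $\xi$ be a unit covector and $\sigma=\iota_\xi\omega$. Then
$|\xi\wedge\omega|^2=4$, and on $p$-forms
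\[
 [L_\sigma,\Lambda_\sigma]=(p-3)\,\iota_\xi L_\xi+(p-4)\,L_\xi\iota_\xi .
\]
\end{claim}

\begin{pf}
Take $\xi=e^1$. The first assertion is read off from \eqref{normal}, and
$\sigma=e^{23}+e^{45}+e^{67}$. Operators attached to different pairs of
indices commute. For one pair $ab$, the commutator
$[L_{e^{ab}},\Lambda_{e^{ab}}]$ multiplies a monomial $e^J$ by $-1$, $0$ or
$1$, according as $J$ contains none, one or both of $a,b$. Summing over the
three pairs, $[L_\sigma,\Lambda_\sigma]$ multiplies $e^J$ by $p-3$ if
$1\notin J$, and by $p-4$ if $1\in J$. The projections to these two kinds of
monomials are $\iota_\xi L_\xi$ and $L_\xi\iota_\xi$.
\end{pf}

\subsection{Proof of the identity}

\begin{proposition}\label{kid}
The identity \eqref{main} holds on every $G_2$-manifold, compact or not.
\end{proposition}

\begin{pf}
Let $W$ act on $p$-forms as $(p-3)d^*d+(p-4)dd^*$. By \eqref{symbols} and
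Claim \ref{lin}, $[d_c,d_c^*]$ and $W$ have the same symbol. The first
operator commutes with $d$ by Proposition \ref{comm}. So does the second,
because on $p$-forms both $dW$ and $Wd$ are equal to $(p-3)dd^*d$. Now apply
Lemma \ref{symb} to $[d_c,d_c^*]-W$.
\end{pf}

\section{Computing the pseudocohomology}\label{sComp}

\subsection{Reduction to degrees 3 and 4}

Let $M$ be a compact $G_2$-manifold. Put
\[
 P^3=\ker d_c\cap d^*\Lambda^4(M),\qquad P^4=\ker d_c\cap d\Lambda^3(M).
\]

\begin{pf}[Proof of Theorem \ref{B} (i)]
The Hodge projections $\Pi$, $d^*dG$, $dd^*G$ commute with $d_c$. So every
element of $\ker d_c$ is a sum of homogeneous harmonic, coexact and exact
elements of $\ker d_c$. Let $\alpha\in\ker d_c$ be a coexact or an exact
$p$-form, and put $w=p-3$ or $w=p-4$, respectively. Then \eqref{main} reads
\[
 d_cd_c^*\alpha=w\,\Delta\alpha .
\]
If $w\neq0$, applying $G$ gives $\alpha=w^{-1}d_cd_c^*G\alpha\in\im d_c$.
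If $w=0$, that is, if $\alpha$ lies in $P^3$ or $P^4$, then
$\|d_c^*\alpha\|^2=(d_cd_c^*\alpha,\alpha)=0$, and $\alpha$ is
pseudoharmonic. We obtain
\[
 \ker d_c=\big(\HH^*(M)\oplus P^3\oplus P^4\big)+(\ker d_c\cap\im d_c).
\]
The first term is contained in $\HH^*_c(M)$, and $\HH^*_c(M)$ is a subspace of
$\ker d_c$ orthogonal to $\im d_c$. Therefore the sum is direct, and
\[
 \HH^*_c(M)=\HH^*(M)\oplus P^3\oplus P^4\;\cong\;H^*_c(M).
\]
The isomorphism is induced by the inclusion, so it commutes with $d$.

The map $d:P^3\to P^4$ is bijective, with inverse $d^*G$. For a 2-form
$\sigma$ one has $\Lambda_\sigma=*L_\sigma*$, whence $d_c^*=-*d_c*$. So $*$
preserves $\HH^*_c(M)$. It also exchanges coexact 3-forms with exact 4-forms,
which gives $*P^3=P^4$.
\end{pf}

\subsection{The operator $*d$ on pseudoharmonic 3-forms}

Write $S=*d=d^**$ for this operator on $\Lambda^3(M)$. It is symmetric, its
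image is the space of coexact 3-forms, and $S^2=d^*d$. By part (i), it
preserves $P^3=\HH^3_c(M)_{>0}$. In this notation,
\[
 u_f=S(f\omega)=*(df\wedge\omega),\qquad v_f=Su_f=d^*d(f\omega).
\]
Define $\theta:\Lambda^3(M)\to\Lambda^1(M)$ by
$\theta\alpha=*(\omega\wedge\alpha)$, so that
$\Lambda^3_{27}(M)=\ker\theta\cap\ker\Lambda_\omega$. The map $\theta$
commutes with $\Delta$, and is adjoint to $\nu\mapsto*(\nu\wedge\omega)$.
Since $|\nu\wedge\omega|^2=4|\nu|^2$ by Claim \ref{lin}, we have
\begin{equation}\label{uv}
 \theta u_f=4\,df,\qquad \Lambda_\omega u_f=0,\qquad
 \Lambda_\omega v_f=4\,\Delta f .
\end{equation}
Here the second formula comes from $\omega\wedge df\wedge\omega=0$, and the
third from $(v_f,g\omega)=(df\wedge\omega,dg\wedge\omega)=4(df,dg)$, valid for
all functions $g$.

\begin{pf}[Proof of Theorem \ref{B} (ii)]
Let $\alpha$ be a coexact 3-form. By Proposition \ref{comm},
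$d_c\alpha=-d^*(\omega\wedge\alpha)=-*d\,\theta\alpha$. Also, $\theta\alpha$
lies in $\im\Delta$, because $\alpha$ does. Thus
\begin{equation}\label{crit}
 \alpha\in P^3\iff\text{the 1-form $\theta\alpha$ is exact.}
\end{equation}
This shows that $P_{27}$ and $U$ lie in $P^3$, and then so does $V=S(U)$.

Conversely, let $\alpha\in P^3$. The function $\Lambda_\omega\alpha$ has
integral $(\alpha,\omega)=0$, so it equals $4\Delta g$ for some $g\in\FF$.
By \eqref{crit}, $\theta(\alpha-v_g)=4\,df$ for some $f\in\FF$. By
\eqref{uv}, the coexact form $\alpha-v_g-u_f$ is killed by $\theta$ and by
$\Lambda_\omega$. Hence $P^3=P_{27}+U+V$.

Finally, for any coexact 3-form $\alpha$,
\[
 (\alpha,u_f)=(\theta\alpha,df),\qquad
 (\alpha,v_f)=(\Delta\alpha,f\omega)=(\Lambda_\omega\alpha,\Delta f).
\]
With \eqref{uv}, this shows that the three summands are orthogonal, and that
$\|u_f\|=2\|df\|$ and $\|v_f\|=2\|\Delta f\|$. Injectivity follows.
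\end{pf}

\begin{pf}[Proof of Theorem \ref{B} (iii)]
Equation \eqref{eigen} says that $S\eta=\mu\eta$. We have $Su_f=v_f$ and
$Sv_f=\Delta u_f=u_{\Delta f}$. So $S$ preserves $U\oplus V$ and, being
symmetric, also its orthogonal complement $P_{27}$ in $P^3$. Both spaces are
closed, since each is the orthogonal complement of the other in the closed
space $P^3$.

The projections to the eigenspaces of $\Delta$ commute with $d^*$, $\theta$
and $\Lambda_\omega$, hence preserve $P_{27}$. Thus $P_{27}$ is generated by
its intersections with the eigenspaces of eigenvalue $\lambda>0$. On such an
intersection $S^2=\lambda$, so it is spanned by solutions of \eqref{eigen}
with $\mu=\pm\sqrt\lambda$. Conversely, a solution $\eta=\mu^{-1}S\eta$ in
$\Lambda^3_{27}(M)$ is coexact, and therefore lies in $P_{27}$.

If $\Delta f=\mu^2f$ with $\mu\neq0$, then
$S(v_f\pm\mu u_f)=\pm\mu(v_f\pm\mu u_f)$, and these two forms span the same
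space as $u_f$ and $v_f$. Expanding an arbitrary $f\in\FF$ in eigenfunctions
finishes the proof.
\end{pf}

\subsection{Two examples on flat tori}

The following remarks are not needed for the proofs. They show that two
statements of \cite{V} cannot be kept as printed.

\begin{remark}\label{cex1}
Take $M=\R^7/2\pi\Z^7$ with the form \eqref{normal}, where $e^j=dx_j$, and let
$\alpha=\cos x_1\cdot e^{246}$. On forms depending only on $x_1$ we have
$d_c=L_\sigma\partial_1$ and $d_c^*=-\Lambda_\sigma\partial_1$, with
$\sigma=e^{23}+e^{45}+e^{67}$. Both $L_\sigma$ and $\Lambda_\sigma$ kill
$e^{246}$. So $\alpha$ is pseudoharmonic, and $\Delta\alpha=\alpha$. However,
$\langle\alpha,\omega\rangle=\cos x_1$, so $\alpha\notin\Lambda^3_{27}(M)$,
contrary to \cite[Theorem 4.2 (ii)]{V}. The proof given there shows, for the
$\Lambda^3_7$-part $\alpha_7$ of a form in $\HH^3_c(M)_{>0}$, that $d\alpha_7$
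has no $\Lambda^4_7$-component. It then treats $d\alpha_7$ as a multiple of
$*\omega$, overlooking the $\Lambda^4_{27}$-component.
\end{remark}

\begin{remark}\label{cex2}
According to \cite[Proposition 2.19]{V}, the map $\HH^*_c(M)\to H^*_c(M)$ is an
isomorphism for every parallel form. We have proved this for K\"ahler and
$G_2$-manifolds, but it is false in general. On $\R^5/2\pi\Z^5$, with
coordinates $t,x_1,\dots,x_4$, take
\[
 \sigma=e^{12}+2e^{34},\qquad \omega=dt\wedge\sigma,\qquad
 \alpha=\cos t\cdot(e^{12}-2e^{34}).
\]
Then $d_c\alpha=0$ and $d_c^*\alpha=-3\sin t$. Suppose that $\alpha-d_cg$ is
pseudoharmonic for some function $g$. Averaging over the $x$-translations, we
may assume that $g=g(t)$. Then $0=d_c^2g=g''\sigma^2$, so $g$ is constant and
$\alpha$ is pseudoharmonic, a contradiction.

Theorem \ref{A} does not depend on that proposition. The supplementary
criterion in \cite[Corollary 2.23]{V}, that $M$ is formal once
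$\HH^*_c(M)=\HH^*(M)$, was deduced from it. This criterion follows from
Theorem \ref{A} whenever $\HH^*_c(M)\to H^*_c(M)$ is surjective, in particular
in the K\"ahler and $G_2$ cases. We make no claim about it otherwise.
\end{remark}

\end{document}
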